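\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{findim}
\DeclareMathOperator{\Fd}{Findim}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}

\title{Projective and finitistic dimensions for the algebra of the monoid of all partial functions on an $n$-set over an arbitrary field}
\author{Claude}
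\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the projective dimension of every simple left or right module for the monoid of all partial functions on an $n$-set, over any field. This refines Stein's theorem that the complex algebra of this monoid has global dimension $n-1$. In characteristic $0<p\leq n$ the global dimension is infinite, and we study the finitistic dimensions. The left one is still $n-1$. We prove that the right one is at least $n-1-\lfloor n/p\rfloor$, with equality whenever $n<\max\{p^{2},2p^{2}-3p\}$, and that for fixed $p$ it is at most $n-\sqrt{2n}+O(1)$. The proofs use the homology of partition lattices, Tate cohomology, and deletion and contraction of edges in graphs.
\end{abstract}

\section{Introduction}

Let $\Bbbk$ be a field of characteristic $p\geq0$ and let $\PT_{n}$, for $n\geq1$, be the monoid of all partial functions on $[n]=\{1,\ldots,n\}$, composed from right to left. This paper is about the possible lengths of finite projective resolutions over $\Bbbk\PT_{n}$. Stein \cite{Stein2016} identified $\mathbb{C}\PT_{n}$ with the algebra of the category $\E_{n}$ of surjections between subsets of $[n]$. In \cite{Stein2019} he showed that its global dimension is $n-1$, by proving that the simple module labelled by $[2,1^{n-2}]$ has this projective dimension. He recently obtained the same value for the complex algebra of a wreath product $G\wr\PT_{n}$ \cite{Stein2026}. For several categories of injections, the global dimension over any field was found by Li and Zhang \cite{LiZhang}.

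If $0<p\leq n$, then the global dimension of $\Bbbk\PT_{n}$ is infinite by a general result on EI-categories \cite{Xu}. The natural replacement is the \emph{finitistic dimension}, the supremum of those projective dimensions which are finite. For an algebra $A$ we write $\fd A$ if the supremum is taken over finite dimensional left modules and $\Fd A$ if it is taken over all left modules. The corresponding numbers for right modules are $\fd A^{\op}$ and $\Fd A^{\op}$. All four equal the global dimension when the latter is finite. The general bound for EI-categories (see \cite{Luck,Dietrich}) gives $n-1$ as an upper bound on both sides.

We first find the projective dimension of every simple left module. The module attached to a simple $\Bbbk S_{m}$-module, $1\leq m\leq n$, has finite projective dimension exactly when that $\Bbbk S_{m}$-module is a projective Specht module $S^{\lambda}$. The dimension is then $m-1$, unless $\lambda$ is $[1^{m}]$, $[m]$, $[2,2]$ or $[3,3]$, where it is $0$, $\lfloor m/2\rfloor$, $2$ or $4$, respectively (Theorem~\ref{thm:simples}). The left finitistic dimension is $n-1$ over every field.

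Our main result concerns right modules, where the answer depends on the characteristic. Assume $0<p\leq n$ and let $\rho$ be the largest integer with $\binom{\rho+1}{2}\leq n-p+3$. We prove in Theorem~\ref{thm:main} that
\[
n-1-\lfloor n/p\rfloor\leq\fd(\Bbbk\PT_{n})^{\op}\leq\Fd(\Bbbk\PT_{n})^{\op}\leq\max\{n-1-\lfloor n/p\rfloor,\ n-\rho\}.
\]
The two ends agree for $n<\max\{p^{2},2p^{2}-3p\}$, so in particular whenever the Sylow $p$-subgroups of $S_{n}$ are abelian. For fixed $p$ and large $n$ we do not determine the exact value, but the bounds show that the difference between the left and right finitistic dimensions tends to infinity.

In Section~\ref{sec:setup} we express certain Tor groups through the Lie representations. This is a form of the known Koszul duality between the commutative and Lie operads \cite{Fresse}, which has been used for the category of surjections in \cite{Powell,Tosteson}. In Section~\ref{sec:left} we combine it with a theorem of Klyachko to treat left modules. In Section~\ref{sec:lower} we construct the right modules that give the lower bound. In Section~\ref{sec:bar} we show that bar and Hochschild complexes with coefficients in a right module of finite projective dimension are exact in a range of degrees. The argument is of the kind used in Smith theory, and it also settles the simple right modules. In Section~\ref{sec:upper} we assemble these complexes along the edges of a graph, in the manner of Pirashvili's higher Hochschild homology \cite{Pirashvili}, and deduce the upper bound.

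\section{Preliminaries}

\subsection{Representations of algebras}

Algebras are finite dimensional over $\Bbbk$, but modules need not be. Every module over such an algebra $A$ has a minimal projective resolution. Hence, if a non-zero right module $M$ has $\pd M=d<\infty$, then $\Tor_{d}^{A}(M,S)\neq0$ for some simple left module $S$. The same holds with the sides interchanged.

For a module $Y$ we write $Y[i]$ for the complex with $Y$ in homological degree $i$, that is, in cohomological degree $-i$. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. For a finite group $G$, the quotient of the bounded derived category of finite dimensional $\Bbbk G$-modules by the perfect complexes is equivalent to the stable module category \cite[Theorem 2.1]{Rickard}. So in this quotient every object is isomorphic to a module, and every morphism between modules is represented by a homomorphism.

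We will often use the following consequence of the spectral sequence of a double complex. Take a multicomplex whose indices are bounded below, and select some of its directions. Assume that, for every choice of the remaining indices, the total complex in the selected directions is exact at the place of total degree $d$. Then the whole total complex has no cohomology in degree $d$.

\subsection{Representations of the symmetric group}

We denote the Specht module of a partition $\lambda\vdash m$ by $S^{\lambda}$. The simple projective $\Bbbk S_{m}$-modules are all the $S^{\lambda}$ if $p=0$, and the $S^{\lambda}$ with $\lambda$ a $p$-core if $p>0$ (see \cite{JamesKerber}).

Let $\Lie_{m}$ be the multilinear part of the free Lie algebra on $x_{1},\ldots,x_{m}$ and set
\[
W_{m}=\Lie_{m}^{\ast}\otimes\sgn.
\]
The multilinear left-normed brackets starting with $x_{m}$ form a basis of $\Lie_{m}$, so $W_{m}$ is free of rank one over $\Bbbk S_{m-1}$.

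Let $K(1,m)$ be the complex spanned in degree $i$ by the chains $\pi_{0}<\cdots<\pi_{i}$ of set partitions of $[m]$, going from the partition into singletons to the partition with one block. The differential is the alternating sum of the omissions of the inner terms. We need two classical facts. The first is stated in this form, with its history, in the prolog of \cite{Fresse}.

\begin{thm}\label{thm:partition}
Over any field, the homology of $K(1,m)$ is concentrated in degree $m-1$, where it is isomorphic to $W_{m}$.
\end{thm}

\begin{thm}[Klyachko \cite{Klyachko}]\label{thm:klyachko}
In characteristic $0$, the module $S^{\lambda}$ with $\lambda\vdash m$ occurs in $\Lie_{m}$ if and only if $\lambda$ is none of the following: $[m]$ with $m\geq2$, $[1^{m}]$ with $m\geq3$, $[2,2]$, $[2,2,2]$.
\end{thm}

Thus the diagrams missing from $W_{m}$ are $[1^{m}]$ for $m\geq2$, $[m]$ for $m\geq3$, $[2,2]$ and $[3,3]$.

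\section{\label{sec:setup}Representation theory of $\PT_{n}$ over an arbitrary field}

The isomorphism $\Bbbk\PT_{n}\simeq\Bbbk\E_{n}$ of \cite{Stein2016} sends a partial function to the sum of its restrictions, each viewed as a surjection onto its image. It is valid over any field. Indeed, it is unitriangular, and it is multiplicative because every restriction of $t't$ is uniquely a composite in $\E_{n}$ of a restriction of $t$ and a restriction of $t'$. The empty set is an isolated object of $\E_{n}$ and contributes a direct factor $\Bbbk$. We remove it and pass to a skeleton. So from now on we work with the algebra $A$ of the category of all surjections between $[1],\ldots,[n]$.

Left $A$-modules are covariant functors on this category and right $A$-modules are contravariant functors. We evaluate them on arbitrary sets of size $1,\ldots,n$, and write $M(m)$ for $M([m])$. A right module is extended by zero to all other finite sets.

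Let $e_{m}\in A$ be the identity of $[m]$. We have $A=R\oplus J$, where $R=\prod_{m=1}^{n}\Bbbk S_{m}$ and $J$ is the nilpotent ideal spanned by the non-bijective maps. We write $R_{m}$ for $\Bbbk S_{m}$ considered as an $A$-bimodule annihilated by $J$. The simple $A$-modules are the simple $\Bbbk S_{m}$-modules with $J$ acting as zero.

\begin{lem}\label{lem:test}
Let $M\neq0$ be a right $A$-module with $\pd M<\infty$. Then $\pd M$ is the largest $d$ such that $\Tor_{d}^{A}(M,R_{m})\neq0$ for some $m$. The same holds for left modules.
\end{lem}

\begin{proof}
For $d=\pd M$ the functor $\Tor_{d}^{A}(M,-)$ is left exact and is non-zero on some simple module. Every simple module embeds in some $R_{m}$, since group algebras are self-injective.
\end{proof}

The group $S_{j}$ acts freely on the surjections $[m]\to[j]$, so $A$ and $J$ are projective as left $R$-modules. Consequently, if a left $A$-module $L$ is projective over $R$, then its normalized relative bar resolution
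\begin{equation}\label{eq:bar}
\cdots\to A\otimes_{R}J\otimes_{R}J\otimes_{R}L\to A\otimes_{R}J\otimes_{R}L\to A\otimes_{R}L\to L\to0
\end{equation}
is a projective resolution. Its length is at most $n-1$, and at most $m-1$ if $L=R_{m}$. Let $K(j,m)$ be the complex obtained by applying $R_{j}\otimes_{A}-$ to this resolution of $R_{m}$.

\begin{prop}\label{prop:tor}
Let $j\leq m$. The space $\Tor_{i}^{A}(R_{j},R_{m})$ vanishes for $i\neq m-j$. For $i=m-j$ it is free as a left $\Bbbk S_{j}$-module, and as an $S_{m}$-module it is
\[
\bigoplus_{\substack{m_{1}+\cdots+m_{j}=m\\ m_{1},\ldots,m_{j}\geq1}}\Ind_{S_{m_{1}}\times\cdots\times S_{m_{j}}}^{S_{m}}(W_{m_{1}}\otimes\cdots\otimes W_{m_{j}}).
\]
\end{prop}

\begin{proof}
The term $e_{j}J^{\otimes i}e_{m}$ of $K(j,m)$ has a basis of pairs, each consisting of a surjection $f:[m]\to[j]$ and a chain $\pi_{0}<\cdots<\pi_{i}$ from the partition into singletons to $\ker f$. The differential omits inner terms of the chain. In particular, our two definitions of $K(1,m)$ agree. The complex is a direct sum over $f$, and $S_{j}$ permutes the summands freely. The interval below $\ker f$ is the product of the partition lattices of the fibers of $f$. Let $m_{1},\ldots,m_{j}$ be the sizes of these fibers. By the Eilenberg--Zilber theorem, the summand of $f$ is quasi-isomorphic to $K(1,m_{1})\otimes\cdots\otimes K(1,m_{j})$, equivariantly for the stabilizer of $f$. Now apply Theorem~\ref{thm:partition}.
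\end{proof}

\section{\label{sec:left}Left modules of finite projective dimension}

On the left, the finiteness of the projective dimension can be read off from the symmetric groups.

\begin{prop}\label{prop:left}
A left $A$-module has finite projective dimension if and only if it is projective over $R$. Moreover, $\fd\Bbbk\PT_{n}=\Fd\Bbbk\PT_{n}=n-1$.
\end{prop}

\begin{proof}
Projective left $A$-modules are projective over $R$. Hence a module of finite projective dimension over $A$ has finite projective dimension over the self-injective algebra $R$, and so it is projective over $R$. Conversely, a module which is projective over $R$ has projective dimension at most $n-1$ by \eqref{eq:bar}. The module $R_{n}$ attains this value because $\Tor_{n-1}^{A}(R_{1},R_{n})=W_{n}\neq0$.
\end{proof}

In particular, the global dimension is $n-1$ if $p=0$ or $p>n$, and it is infinite otherwise.

\begin{thm}\label{thm:simples}
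Let $1\leq m\leq n$ and let $D$ be a simple $\Bbbk S_{m}$-module, considered as a left $A$-module. If $D$ is not projective over $\Bbbk S_{m}$, then $\pd D=\infty$. Otherwise $D=S^{\lambda}$ for some $\lambda\vdash m$, and
\[
\pd D=\begin{cases}
0 & \lambda=[1^{m}]\\
\lfloor m/2\rfloor & \lambda=[m]\\
m-2 & \lambda=[2,2]\text{ or }\lambda=[3,3]\\
m-1 & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:left}. Let $D=S^{\lambda}$ be projective over $\Bbbk S_{m}$. Then $\Tor_{\ast}^{A}(R_{j},D)$ is the homology of $K(j,m)\otimes_{\Bbbk S_{m}}S^{\lambda}$ and is concentrated in degree $m-j$. Its dimension is therefore determined by an Euler characteristic. This number is the same as in characteristic $0$: the terms of $K(j,m)$ are permutation modules, and for $p>0$ the module $S^{\lambda}$ is the reduction of a projective $\mathbb{Z}_{(p)}S_{m}$-lattice. By Lemma~\ref{lem:test} and Proposition~\ref{prop:tor}, we get $\pd D=m-j$, where $j$ is the least number for which $S^{\lambda}$ occurs, in characteristic $0$, in some $\Ind(W_{m_{1}}\otimes\cdots\otimes W_{m_{j}})$.

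By Theorem~\ref{thm:klyachko} we have $j=1$ outside the listed cases. By Frobenius reciprocity, the sign representation occurs in the induced module if and only if it occurs in each $W_{m_{l}}$. This means that all $m_{l}=1$, so $j=m$. Likewise, the trivial representation occurs if and only if all $m_{l}\leq2$, which gives $j=\lceil m/2\rceil$. Finally, $[2,1]$ occurs in $W_{3}$ and $[3,2]$ occurs in $W_{5}$. The branching rule then shows that $j=2$ for $[2,2]$ and $[3,3]$.
\end{proof}

\section{\label{sec:lower}Right modules of large projective dimension}

In this section modules are finite dimensional right modules. We start from a module with a long resolution, and then enlarge it, one object at a time, until its projective dimension becomes finite.

For an $A$-module $M$ set
\[
B_{m}(M)=M\otimes_{A}^{\mathbf{L}}R_{m}.
\]
By \eqref{eq:bar} this is an object of the bounded derived category of $\Bbbk S_{m}$. The surjection $Ae_{m}\to R_{m}$ induces a natural morphism $\varepsilon:M(m)\to B_{m}(M)$.

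For a $\Bbbk S_{m}$-module $W$ set $I(W)=W\otimes_{\Bbbk S_{m}}e_{m}A$. The functor $I$ is exact and is left adjoint to evaluation at $[m]$, so it preserves projective resolutions. It follows that
\begin{equation}\label{eq:induced}
B_{m}(I(W))\simeq W,\qquad B_{j}(I(W))=0\quad(j\neq m).
\end{equation}
We say that $M$ \emph{vanishes below} $r$ if $M(j)=0$ for $j<r$. For instance, $I(W)$ vanishes below $m$.

\begin{lem}\label{lem:perfect}
Let $P_{\bullet}$ be the minimal projective resolution of $M$ and write $P_{i}=\bigoplus_{j}I(V_{i,j})$, where $V_{i,j}$ is a projective $\Bbbk S_{j}$-module. Then $B_{j}(M)$ is perfect if and only if $V_{i,j}=0$ for all large $i$. Hence $\pd M<\infty$ if and only if every $B_{j}(M)$ is perfect.
\end{lem}

\begin{proof}
The object $B_{j}(M)$ is represented by $P_{\bullet}\otimes_{A}R_{j}=V_{\bullet,j}$. This is a minimal complex of projective modules, so it is perfect if and only if it is bounded.
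\end{proof}

\begin{lem}\label{lem:start}
For $1\leq r\leq n$ there is a module $N_{r}$ which vanishes below $r$ and satisfies $B_{m}(N_{r})\simeq W_{m}[m-r]$ for $r\leq m\leq n$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:tor} we can take $N_{1}=R_{1}$. Suppose that $N_{r}$ is given and $r<n$. Since $N_{r}\otimes_{A}R_{m}=0$ for $m\neq r$, Nakayama's lemma shows that the natural map $I(N_{r}(r))\to N_{r}$ is onto. Let $N_{r+1}$ be its kernel. It vanishes below $r+1$, and \eqref{eq:induced} gives $B_{m}(N_{r+1})\simeq B_{m}(N_{r})[-1]$ for $m>r$.
\end{proof}

\begin{lem}\label{lem:repair}
Assume $p>0$, $r\leq m\leq n$ and $m<pr$. Let $M$ be a module which vanishes below $r$. Assume that $B_{j}(M)$ is perfect for $j<m$, and that the restriction of $B_{m}(M)$ to $S_{m-1}$ is perfect. Then there are a $\Bbbk S_{m}$-module $W$ and an exact sequence
\[
0\to M\to M'\to I(W)\to0
\]
such that $B_{m}(M')$ is perfect.
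\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:perfect}. Since $M$ vanishes below $r$, minimality gives $V_{i,j}=0$ for $j<r$. The summands $I(V_{i,j})$ with $j<m$ form a bounded subcomplex of $P_{\bullet}$. Let $X$ be its value at $[m]$. The quotient $P_{\bullet}(m)/X$ is $V_{\bullet,m}$, so there is a triangle
\[
X\to M(m)\xrightarrow{\varepsilon}B_{m}(M)\to X[1].
\]

Every term of $X$ is a direct summand of a sum of permutation modules $\Ind_{H}^{S_{m}}\Bbbk$, where $H=S_{m_{1}}\times\cdots\times S_{m_{j}}$ has $j\geq r$ positive parts. As $m<pr$, some part is smaller than $p$. The stabilizer in $H$ of a point in that part has index prime to $p$. Therefore $\Ind_{H}^{S_{m}}\Bbbk$ is a direct summand of a module induced from $S_{m-1}$.

Now pass to the stable category. The restriction of $B_{m}(M)$ to $S_{m-1}$ is zero there. By Frobenius reciprocity, there is no non-zero morphism from $B_{m}(M)$ to a shift of a term of $X$. Since $X$ is bounded, the morphism $B_{m}(M)\to X[1]$ is zero, and so $\varepsilon$ has a section in the stable category. Thus there are a $\Bbbk S_{m}$-module $Z$ and a homomorphism $\varphi:Z\to M(m)$ such that the cone of $\varepsilon\varphi$ is perfect.

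Embed $Z$ in a free $\Bbbk S_{m}$-module $F$ and let $M'$ be the pushout of $M\leftarrow I(Z)\to I(F)$, where the first map is adjoint to $\varphi$. This gives the required exact sequence with $W=F/Z$. It also gives an exact sequence
\[
0\to I(Z)\to M\oplus I(F)\to M'\to0.
\]
By \eqref{eq:induced} and the naturality of $\varepsilon$, the object $B_{m}(M')$ is the cone of a morphism $Z\to B_{m}(M)\oplus F$ whose first component is $\varepsilon\varphi$. Hence it is perfect.
\end{proof}

\begin{prop}\label{prop:lower}
If $p>0$, then $\fd A^{\op}\geq n-1-\lfloor n/p\rfloor$.
\end{prop}

\begin{proof}
Take $r=\lfloor n/p\rfloor+1$, so that $r\leq n<pr$. Starting with $N_{r}$, apply Lemma~\ref{lem:repair} for $m=r,\ldots,n$ in turn. By \eqref{eq:induced}, the step for $m$ changes no $B_{j}$ with $j\neq m$. So before that step $B_{m}$ is still $W_{m}[m-r]$, which is perfect over $S_{m-1}$, and the lemma applies. The final module $M$ has finite projective dimension by Lemma~\ref{lem:perfect}. Since $\Tor_{i}^{A}(I(W),R_{n})=0$ for $i>0$, every step is injective on $\Tor_{n-r}^{A}(-,R_{n})$. Therefore $\Tor_{n-r}^{A}(M,R_{n})$ contains $W_{n}$, and $\pd M\geq n-r$.
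\end{proof}

\section{\label{sec:bar}Exactness of bar complexes}

We now look for restrictions on right modules of finite projective dimension. Unless stated otherwise, from here on $p>0$ and $M$ is a right $A$-module, of any dimension, with $\pd M<\infty$.

\begin{defn}
Let $U$ be a finite set. An \emph{arc} on $U$ is a pair $(a,b)\in U\times U$. For $0\leq l\leq i+1$ let
\[
d_{l}:U\sqcup[i+1]\to U\sqcup[i]
\]
be the surjection which identifies the entries in places $l$ and $l+1$ of the list $a,1,\ldots,i+1,b$ and then renumbers. Here places are counted from $0$, and $d_{l}$ is the identity on $U$. The \emph{complex of the arc} is
\[
M(U)\xrightarrow{\delta}M(U\sqcup[1])\xrightarrow{\delta}M(U\sqcup[2])\xrightarrow{\delta}\cdots,\qquad\delta=\sum_{l}(-1)^{l}M(d_{l}).
\]
We also allow the \emph{free arc}, which has no endpoints. Its complex is obtained by omitting the terms $l=0$ and $l=i+1$ from $\delta$. An arc is \emph{closed} if it is free or if $a=b$. For a closed arc, $\delta$ is zero on $M(U)$.
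\end{defn}

The differentials of different arcs commute, so several arcs give a multicomplex. The goal of this section is the following fact.

\begin{prop}\label{prop:exact}
If $i\geq1$ and $|U|+pi\leq n$, then the complex of a closed arc on $U$ is exact at $M(U\sqcup[i])$.
\end{prop}

Let $\cP$ be the category of finite sets and surjective partial functions. A \emph{$\cP$-module} is a contravariant functor from $\cP$ to vector spaces. A closed arc makes
\[
N(Z)=M(U\sqcup Z)
\]
into a $\cP$-module. For the arc $(a,a)$, we send the points at which a partial function is undefined to $a$. For the free arc, we let all non-total functions act as zero.

For $s\geq1$ consider the multicomplex whose terms are the $\cP$-modules represented by $[j_{1}]\sqcup\cdots\sqcup[j_{s}]$, with all $j_{l}\geq1$. Its differentials are the alternating sums of the maps $d_{l}$, where a point that is identified with an endpoint becomes undefined. Let $\cH_{s}$ be its total complex, with homological degree $j_{1}+\cdots+j_{s}$. This is a complex of projective $\cP$-modules, and $\Hom(\cH_{s},N)$ is the total complex of $s$ copies of our arc, with all indices positive.

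Let $T_{t}(Z)$ be the vector space with basis the injections $[t]\to Z$. It is a $\cP$-module, in which a morphism sends an injection to the sum of its lifts. We say that a $\cP$-module has \emph{type} $t$ if it is isomorphic to $T_{t}\otimes_{\Bbbk S_{t}}W$ for some $\Bbbk S_{t}$-module $W$. The functor $T_{t}\otimes_{\Bbbk S_{t}}-$ is exact, since $S_{t}$ acts freely on injections.

\begin{lem}\label{lem:torus}
The module $H_{t}(\cH_{s})$ has type $t$. It is zero for $t<s$, and $H_{s}(\cH_{s})\simeq T_{s}$.
\end{lem}

\begin{proof}
The standard simplicial circle has $\{\ast\}\sqcup[j]$ as its set of $j$-simplices. Let $Y$ be a wedge of $s$ such circles. Then $Y^{Z}$ is the diagonal of the multisimplicial set of all functions
\[
Z\to\{\ast\}\sqcup[j_{1}]\sqcup\cdots\sqcup[j_{s}].
\]
The non-degenerate elements are the surjective partial functions. The normalized complex splits according to which of the $j_{l}$ are zero. The summand $\cH_{s}(Z)$ is the common kernel of the $s$ maps that collapse one circle.

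By the Eilenberg--Zilber and K\"unneth theorems, $H_{t}(\cH_{s})(Z)$ is the subspace of $H_{\ast}(Y)^{\otimes Z}$ spanned by the tensors in which $t$ factors are classes of circles, every circle is used, and the other factors are the class of the point. A morphism of $\cP$ acts through diagonals and insertions of the base point. The class of a circle is primitive, so the action is summation over lifts. Hence $H_{t}(\cH_{s})\simeq T_{t}\otimes_{\Bbbk S_{t}}W$, where $W$ is the permutation module on the surjections $[t]\to[s]$, twisted by the sign. This $W$ is zero for $t<s$ and is free of rank one for $t=s$.
\end{proof}

The finiteness of $\pd M$ enters through the next lemma. Let $\cP_{i}$ be the full subcategory of $\cP$ on the sets of size at most $i$, and denote restriction to it by a vertical bar.

\begin{lem}\label{lem:tate}
Assume $|U|+pi\leq n$. Every morphism $\xi:T_{1}[1]\to N[i]$ in the derived category of $\cP$-modules restricts to zero in the derived category of $\cP_{i}$-modules.
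\end{lem}

\begin{proof}
Let $G=\langle g\rangle$ be a group of order $p$. For a $\cP$-module $Y$ let $\Theta(Y)$ be the complex of $\cP_{i}$-modules which is $Z\mapsto Y(Z\times G)$ in every degree. Its differential is $g-1$ on the even terms and $1+g+\cdots+g^{p-1}$ on the odd terms, so it computes the Tate cohomology of $G$. The functor $\Theta$ is exact and therefore extends to the bounded derived category. The projections $Z\times G\to Z$ give a natural chain map
\begin{equation}\label{eq:tate}
\bigoplus_{d\in\mathbb{Z}}Y|[d]\to\Theta(Y).
\end{equation}
Let $\eta_{Y}:Y|\to\Theta(Y)$ be its component for $d=0$.

We claim that \eqref{eq:tate} is a quasi-isomorphism for $Y=N$. First let $M=e_{j}A$ and $|Z|\leq i$. Since $|U|+p|Z|\leq n$, the space $N(Z\times G)$ has as a basis the surjections $U\sqcup(Z\times G)\to[j]$. Those fixed by $G$ are exactly those that factor through $U\sqcup Z$. The others form free orbits, which have no Tate cohomology. This proves the claim for $e_{j}A$, and hence for every projective module. The general case follows by induction on $\pd M$ and the five lemma.

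Thus $\eta_{N}$ is a split monomorphism in the derived category. On the other hand, $T_{1}(Z\times G)$ is a free $\Bbbk G$-module, so $\Theta(T_{1})$ is acyclic. By naturality $\eta_{N}[i]\circ\xi|$ factors through $\Theta(T_{1})[1]$. Hence it is zero, and so $\xi|=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We use induction on $i$, for all sets $U$ and all closed arcs at once. Let $s\geq2$ and consider a term of $\Hom(\cH_{s},N)$ of degree $d\leq i$. In the first direction it lies in the complex of a closed arc on $U'=U\sqcup[j_{2}]\sqcup\cdots\sqcup[j_{s}]$. We have $j_{1}<i$ and
\[
|U'|+pj_{1}=|U|+d+(p-1)j_{1}\leq n.
\]
So the induction hypothesis gives, in the derived category,
\begin{equation}\label{eq:many}
\Hom(\cH_{s},N[d])=0\qquad(s\geq2,\ d\leq i).
\end{equation}

Next we prove that
\begin{equation}\label{eq:type}
\Ext^{c}(Y,N)=0\quad\text{if }Y\text{ has type }s\geq2\text{ and }c\leq i-s.
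\end{equation}
There is nothing to prove for $s>i$, and we proceed by descending induction on $s$. Lemma~\ref{lem:torus} gives a triangle
\[
\tau_{>s}\cH_{s}\to\cH_{s}\to T_{s}[s]\to(\tau_{>s}\cH_{s})[1],
\]
where the truncation $\tau_{>s}\cH_{s}$ has homology only in degrees $t>s$, of type $t$. By \eqref{eq:type} for these larger types, $\Hom(\tau_{>s}\cH_{s},N[d])=0$ for $d\leq i$. Together with \eqref{eq:many} this shows that $\Ext^{c}(T_{s},N)=0$ for $c\leq i-s$. Every module of type $s$ has a resolution by direct sums of copies of $T_{s}$, so \eqref{eq:type} follows.

Now let $\alpha\in N([i])$ be a cocycle, viewed as a chain map $\cH_{1}\to N[i]$. By \eqref{eq:type} it is zero on $\tau_{>1}\cH_{1}$ in the derived category, so it factors through $T_{1}[1]$. By Lemma~\ref{lem:tate}, its restriction to $\cP_{i}$ is zero in the derived category. But $\cH_{1}|$ is a bounded complex of projective modules, namely those represented by $[1],\ldots,[i]$. Hence $\alpha|$ is null-homotopic, which means that $\alpha$ is a coboundary.
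\end{proof}

We will also need a version in which a circle is made of two arcs.

\begin{cor}\label{cor:parallel}
Take two arcs that join the same distinct points $a,b\in U$, in either direction. Consider the double complex with terms $M(U\sqcup[j]\sqcup[j'])$, where $j\geq0$ and $j'\geq1$. If $|U|+pi\leq n$, then its total complex is exact in degree $j+j'=i$.
\end{cor}

\begin{proof}
Let $\cP'$ be the category of finite sets in which a morphism from $Z'$ to $Z$ is a surjection $\{a,b\}\sqcup Z'\to\{a,b\}\sqcup Z$ fixing $a$ and $b$. Then $N(Z)=M(U\sqcup Z)$ is a $\cP'$-module, and our total complex is $\Hom(X,N)$ for a complex $X$ of representable modules. Let $X'$ be the analogous complex in which the second arc is replaced by $(a,a)$.

As in Lemma~\ref{lem:torus}, each of $X(Z)$ and $X'(Z)$ computes the relative homology $H_{\ast}(Y^{Z},Y_{0}^{Z})$, where $Y$ is the graph formed by the two arcs in question and $Y_{0}$ is the first arc. In both cases, collapsing $Y_{0}$ is a homotopy equivalence from $(Y,Y_{0})$ to a pointed circle. So both complexes map quasi-isomorphically to the pullback of $\cH_{1}$ along the functor $\cP'\to\cP$ that replaces the values $a,b$ by ``undefined''. Being complexes of projective modules in non-negative degrees, $X$ and $X'$ are homotopy equivalent. Finally, $|U|+j+pj'\leq n$ whenever $j+j'=i$. Therefore $\Hom(X',N)$ is exact in degree $i$, by Proposition~\ref{prop:exact} applied to the arc $(a,a)$.
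\end{proof}

At this point we can complete the list of projective dimensions of simple modules.

\begin{cor}\label{cor:rightsimples}
Let $p\geq0$ and $1\leq m\leq n$. Let $D$ be a simple $\Bbbk S_{m}$-module, considered as a right $A$-module. If $D$ is projective over $\Bbbk S_{m}$, and either $p=0$ or $m+p-1>n$, then $\pd D=n-m$. In all other cases $\pd D=\infty$.
\end{cor}

\begin{proof}
Assume $\pd D<\infty$. Then $B_{m}(D)=D$ is perfect, so $D$ is projective over $\Bbbk S_{m}$. If $p>0$ and $m+p-1\leq n$, apply Proposition~\ref{prop:exact} to the free arc with $|U|=m-1$ and $i=1$. It says that $D(m)\to D(m+1)=0$ is injective, which is absurd.

Conversely, assume the stated conditions. The object $B_{l}(D)$ is represented by $D\otimes_{\Bbbk S_{m}}K(m,l)$, a direct summand of $K(m,l)$. The terms of $K(m,l)$ are permutation modules for $S_{l}$, and their point stabilizers lie in Young subgroups with parts at most $n-m+1$. The orders of these subgroups are invertible in $\Bbbk$, so $B_{l}(D)$ is perfect and $\pd D<\infty$. By Proposition~\ref{prop:tor}, for $l\geq m$ the space $\Tor_{i}^{A}(D,R_{l})$ is non-zero exactly when $i=l-m$. Now use Lemma~\ref{lem:test}.
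\end{proof}

So in characteristic $p>0$ a simple right module of finite projective dimension has projective dimension at most $p-2$. The construction of Section~\ref{sec:lower} goes far beyond this when $n$ is large.

\section{\label{sec:upper}The right finitistic dimension}

In this section we prove the upper bound. The main step is the vanishing of $\Tor_{i}^{A}(M,R_{m})$ for $i>0$ and small $m$. To get it we interpolate between $Ae_{m}$ and $R_{m}$ by means of graphs.

A \emph{graph} $\Gamma=(V,E)$ has $1\leq|V|\leq n$ vertices and finitely many edges, each with an arbitrary orientation. Multiple edges are allowed but loops are not. We denote the deletion of an edge $e$ by $\Gamma\setminus e$. If $e$ has no parallel edge, we denote its contraction by $\Gamma/e$.

Let $L_{\Gamma}$ be the following quotient of the left module represented by $V$. The space $L_{\Gamma}(S)$ is spanned by the surjections $V\to S$, and those that identify the two ends of some edge are set to zero. For the complete graph on $m$ vertices we get $R_{m}$. If $e$ has a parallel edge then $L_{\Gamma\setminus e}=L_{\Gamma}$. Otherwise there is an exact sequence
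\begin{equation}\label{eq:dc}
0\to L_{\Gamma/e}\to L_{\Gamma\setminus e}\to L_{\Gamma}\to0.
\end{equation}

Every edge $e$ is an arc on $V$, with a differential $\delta_{e}$. Let $C(\Gamma)$ be the total complex of the multicomplex
\[
M\Big(V\sqcup\bigsqcup_{e\in E}[j_{e}]\Big),\qquad j_{e}\geq1,
\]
with cohomological degree $\sum_{e}(j_{e}-1)$. A term of degree $d$ is the value of $M$ on a set of size $|V|+|E|+d$.

The space $M\otimes_{A}L_{\Gamma}$ is the quotient of $M(V)$ by the images of the spaces $M(V/e)$, where $V/e$ is $V$ with the ends of $e$ identified. The composite $\prod_{e}\delta_{e}:M(V)\to C^{0}(\Gamma)$ kills these images and takes values in the cocycles. Fix a projective resolution $P_{\bullet}$ of $M$. We obtain a chain map
\[
P_{\bullet}\otimes_{A}L_{\Gamma}\to M\otimes_{A}L_{\Gamma}\to C(\Gamma),
\]
and we denote its cone by $\Delta(\Gamma)$. If $\Gamma$ has no edges, then $\Delta(\Gamma)$ is acyclic. Since $C(\Gamma)$ is zero in negative degrees,
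\begin{equation}\label{eq:cone}
\Tor_{i}^{A}(M,L_{\Gamma})\simeq H^{-i-1}(\Delta(\Gamma))\qquad(i\geq1).
\end{equation}

\begin{lem}\label{lem:edge}
Let $e$ be an edge of $\Gamma$ and assume $H^{d}(\Delta(\Gamma\setminus e))=0$. Then $H^{d}(\Delta(\Gamma))=0$ in each of the following cases.
\begin{enumerate}
\item The edge $e$ has no parallel edge, $H^{d+1}(\Delta(\Gamma/e))=0$, and
\[
|V|+|E|-3+p(d+3)\leq n.
\]
\item The edge $e$ has a parallel edge $e'$, and
\[
|V|+|E|-2+p(d+2)\leq n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a,b$ be the ends of $e$. Identifying them induces the first of the chain maps
\[
C(\Gamma/e)\to C(\Gamma\setminus e)\xrightarrow{\delta_{e}}C(\Gamma).
\]
The composite is zero. Let $X$ be the total complex of this sequence, graded so that $C(\Gamma)$ is a subcomplex. Fix the indices of all the other edges. What remains is, up to sign, the complex of the free arc in positive degrees. Indeed, for $i\geq2$ the role of $[i]$ is played by the list $a,1,\ldots,j_{e},b$, where $j_{e}=0$ corresponds to $\Gamma\setminus e$. For $i=1$ it is played by the contracted vertex. The set $U$ consists of all the other points. In total degree $d$ we have $i\leq d+3$, so
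\[
|U|+pi=|V|+|E|+d+(p-1)i\leq|V|+|E|-3+p(d+3)\leq n.
\]
Hence $H^{d}(X)=0$ by Proposition~\ref{prop:exact}.

These chain maps are compatible with \eqref{eq:dc}, which stays exact after applying $P_{\bullet}\otimes_{A}-$. So $X$ is quasi-isomorphic to the total complex of $\Delta(\Gamma/e)\to\Delta(\Gamma\setminus e)\to\Delta(\Gamma)$. If $X'$ is the cone of the first of these maps, we get an exact sequence
\[
H^{d}(X')\to H^{d}(\Delta(\Gamma))\to H^{d}(X).
\]
Our assumptions give $H^{d}(X')=0$, and the claim follows.

(2) Since $L_{\Gamma\setminus e}=L_{\Gamma}$, the cone of $\Delta(\Gamma\setminus e)\to\Delta(\Gamma)$ is quasi-isomorphic to the cone of $\delta_{e}:C(\Gamma\setminus e)\to C(\Gamma)$. The latter is defined like $C(\Gamma)$, except that $j_{e}=0$ is allowed. Fixing the indices of the edges other than $e$ and $e'$, we get the double complex of Corollary~\ref{cor:parallel}. In total degree $d$ we have $i=j_{e}+j_{e'}\leq d+2$, so
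\[
|U|+pi=|V|+|E|+d+(p-1)i\leq|V|+|E|-2+p(d+2)\leq n.
\]
Thus the cone has no cohomology in degree $d$, and $H^{d}(\Delta(\Gamma))$ is a quotient of $H^{d}(\Delta(\Gamma\setminus e))=0$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $r\geq2$ satisfy
\[
p(r-1)\leq n\qquad\text{and}\qquad\binom{r+1}{2}+p-3\leq n.
\]
Then $\Tor_{i}^{A}(M,R_{m})=0$ for all $i\geq1$ and $m\leq r$, and $\pd M\leq n-r$.
\end{prop}

\begin{proof}
Note that $r\leq n$. Set
\[
h(j)=\binom{j+1}{2}-3+p(r-j+1).
\]
The assumptions say that $h(2)\leq n$ and $h(r)\leq n$. Since $h$ is convex, $h(j)\leq n$ for $2\leq j\leq r$.

Call a graph with $j$ vertices \emph{small} if either it has no multiple edges and $j\leq r$, or it has fewer than $\binom{j+1}{2}$ edges and $j\leq r-1$. Deleting an edge preserves this property. We claim that every small graph $\Gamma$ with $j$ vertices satisfies
\[
H^{d}(\Delta(\Gamma))=0\qquad(d\leq r-j-2).
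\]
We use induction on the number of edges. The claim is clear if there are none. If $\Gamma$ has an edge $e$ but no multiple edges, then $\Gamma/e$ is small and has $j-1$ vertices. Moreover,
\[
|V|+|E|-3+p(d+3)\leq j+\binom{j}{2}-3+p(r-j+1)=h(j),
\]
so the first part of Lemma~\ref{lem:edge} applies. If $\Gamma$ has multiple edges, then $j\leq r-1$ and
\[
|V|+|E|-2+p(d+2)\leq j+\binom{j+1}{2}-3+p(r-j)<h(j+1),
\]
so the second part applies. This proves the claim. Applying it to complete graphs and using \eqref{eq:cone}, we get the first assertion.

For $m>r$, the kernel of $Ae_{m}\to R_{m}$ has a filtration whose factors are direct sums of modules $R_{j}$ with $j<m$. By dimension shift and induction on $m$, we find that $\Tor_{i}^{A}(M,R_{m})=0$ for $i>m-r$. Lemma~\ref{lem:test} now gives $\pd M\leq n-r$.
\end{proof}

Taking $r=\min\{\lfloor n/p\rfloor+1,\rho\}$ in Proposition~\ref{prop:upper} and combining it with Proposition~\ref{prop:lower}, we arrive at the main result.

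\begin{thm}\label{thm:main}
Assume $0<p\leq n$ and let $\rho$ be the largest integer such that $\binom{\rho+1}{2}\leq n-p+3$. Then
\[
n-1-\lfloor n/p\rfloor\leq\fd(\Bbbk\PT_{n})^{\op}\leq\Fd(\Bbbk\PT_{n})^{\op}\leq\max\{n-1-\lfloor n/p\rfloor,\ n-\rho\}.
\]
\end{thm}

Here $\rho\geq2$, and $\rho=\sqrt{2n}+O(1)$ for fixed $p$. So the left and right finitistic dimensions of $\Bbbk\PT_{n}$ are equal only when the global dimension is finite, and in every positive characteristic their difference tends to infinity with $n$.

\begin{cor}\label{cor:exact}
If $p>0$ and $n<\max\{p^{2},2p^{2}-3p\}$, then
\[
\fd(\Bbbk\PT_{n})^{\op}=\Fd(\Bbbk\PT_{n})^{\op}=n-1-\lfloor n/p\rfloor.
\]
\end{cor}

\begin{proof}
For $n<p$ both numbers equal the global dimension, which is $n-1$. Otherwise let $r=\lfloor n/p\rfloor+1\geq2$. If $p=2$ then $r=2$, and if $p\geq3$ then $r\leq2p-3$. In both cases
\[
\binom{r+1}{2}+p-3-p(r-1)=\frac{(r-2)(r+3-2p)}{2}\leq0.
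\]
Since $p(r-1)\leq n$, we get $r\leq\rho$, so the bounds of Theorem~\ref{thm:main} coincide.
\end{proof}

\begin{rem}
We do not know whether the formula of Corollary~\ref{cor:exact} holds for all $n$. The first assumption of Proposition~\ref{prop:upper} is necessary, by Proposition~\ref{prop:lower}. The second one arises because $C(\Gamma)$ uses a separate point for every edge, and removing it would give the formula in general.
\end{rem}

\end{document}
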